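\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Algebraic groups of type $E_6$ and $D_{2^r}$ with no connected subgroups besides maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
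\maketitle

\begin{abstract}
\noindent We construct absolutely simple algebraic groups of inner type $E_6$ whose only non-trivial proper connected subgroups are maximal tori. Such groups were found by Tits in type $E_8$, and by Garibaldi and Gille in trialitarian type $D_4$; the latter authors left type $E_6$ open. We also construct them in inner type $D_n$ whenever $n\geq 4$ is a power of $2$. In characteristic zero this decides their existence in every type other than $A_n$ and $E_7$. In our examples the missing subgroups reappear over two field extensions of coprime degrees.
\end{abstract}

\section{Introduction}

The connected subgroups of a complex simple algebraic group have been well understood since the work of Borel and de Siebenthal \cite{BD} and of Dynkin \cite{Dy}. Over a field which is not algebraically closed, most of them may fail to be defined. Maximal tori always exist, and sometimes nothing else does. We call an absolutely simple group \textit{almost abelian} if its only connected subgroups are the trivial group, the whole group and the maximal tori. The basic example is $\SL_1(D)$, for a central division algebra $D$ of prime degree.

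In the early 1990s Tits \cite{Ti} discovered almost abelian groups of type $E_8$. Garibaldi and Gille \cite{GG} simplified his proof and found almost abelian groups of the trialitarian types ${}^3\!D_4$ and ${}^6\!D_4$. For $E_6$ and $E_7$ they obtained partial results. To our knowledge no almost abelian group of inner type $E_6$, or of non-trialitarian type $D_n$ with $n\geq4$, has been found since.

The difficulty lies with the subgroups of maximal rank. These were studied over arbitrary fields by Sercombe \cite{S} and by Ganeshalingam, Sercombe and Voggesberger \cite{GSV}. Their guiding idea is to reduce to a finite problem. The reductive subgroups containing a given maximal torus correspond to closed subsystems which are stable under the image $\Pi$ of the Galois group. Primitivity of $\Pi$ rules out intermediate subgroups, and finer information is read off from the action of $\Pi$ on the character lattice. In this way those papers determine which isotropic maximal subgroups \textit{can} occur. We ask which subgroups \textit{must} occur.

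Throughout, $k$ is an algebraically closed field of characteristic zero and $G_0$ is an adjoint simple $k$-group with root system $\Phi$. Subgroups of a group over a field $K$ are closed and defined over $K$. Let $S$ be a finite subgroup of $G_0$, and let $V$ be a faithful $S$-module. Twisting $G_0$ by the Galois extension $k(V)/k(V)^S$ gives an inner form of $G_0$ over $k(V)^S$, which we call the \textit{twist of $G_0$ by $(S,V)$}.

The following is our main theorem.

\begin{Theorem}\label{main}
Let $\Phi$ be either $E_6$, or $D_n$ where $n\geq4$ is a power of $2$. There is a finite solvable subgroup $S$ of $G_0$ such that, for every faithful $S$-module $V$, the twist of $G_0$ by $(S,V)$ is almost abelian.
\end{Theorem}

The group $S$ is described in Table \ref{table}. In the language of \cite{GSV}, the theorem constrains the Galois image $\Pi$ of \textit{every} maximal torus. In type $E_6$ it fixes none of the $40$ subsystems $A_2^3$, and in type $D_n$ it permutes the $n$ coordinates primitively.

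Now let $G_0\subseteq G^+\subseteq\Aut(G_0)$ and let $V$ be a generically free $G^+$-module. The associated \textit{generic form} of $G_0$ is its twist by the generic fibre of $V\dashrightarrow V/G^+$.

\begin{Corollary}\label{generic}
For $\Phi$ as in Theorem \ref{main}, every generic form of $G_0$ is almost abelian. In particular there are almost abelian groups of types ${}^1\!E_6$, ${}^2\!E_6$, ${}^1\!D_{2^r}$ and ${}^2\!D_{2^r}$, for all $r\geq2$.
\end{Corollary}

\begin{Corollary}\label{types}
Let $\Phi$ be an irreducible root system which is not of type $A_n$ or $E_7$. There is an almost abelian group of type $\Phi$ over some field of characteristic zero if and only if $\Phi$ is $E_6$, $E_8$, or $D_n$ with $n$ a power of $2$.
\end{Corollary}

[N.B. The case $E_8$ is Tits' theorem. We do not settle type $E_7$, and we do not treat type $A_n$ or positive characteristic.]

\begin{Corollary}\label{algebras}
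\textup{(a)} There are central simple Lie algebras of types $E_6$ and $D_{2^r}$, for all $r\geq2$, which are generated by any two non-commuting elements.

\textup{(b)} For every $m\geq3$ there is a central division algebra of degree $2^m$, with an orthogonal involution $\sigma$ of trivial discriminant, in which every $\sigma$-stable subfield properly containing the centre has degree at least $2^{m-1}$ over it.
\end{Corollary}

For $m=3$ the algebra in (b) contains a triquadratic field, by a theorem of Rowen \cite{Ro}. Yet none of its quadratic subfields is $\sigma$-stable.

Our last result shows that the obstruction in Theorem \ref{main} cannot be seen one prime at a time. In Reichstein's terminology \cite[\S5]{Re}, it is of ``type 2''.

\begin{Corollary}\label{coprime}
Let $G$ be the twist in Theorem \ref{main}. If $\Phi=E_6$ (resp.\ $D_n$) then $G$ acquires a subgroup of type $A_2^3$ (resp.\ $D_{n/2}^2$) over an extension of degree $13$ (resp.\ $2n-1$), and it splits over an extension whose degree is a power of $3$ (resp.\ $2$). Hence the variety of these subgroups has a zero-cycle of degree $1$, but no rational point.
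\end{Corollary}

The first homogeneous spaces with this property are due to Florence \cite{Fl} and Parimala \cite{Pa}.

The method of \cite{S,GSV} handles one maximal torus at a time, whereas we must handle all of them. We work with a decomposition of the Lie algebra into Cartan subalgebras, of the kind that comes from Alekseevskii's Jordan subgroups \cite{Al}. The group $S$ permutes these, much as $\Pi$ permutes the roots. To a subgroup of the twist we attach a Newton polytope. Each vertex gives a degeneration of the subgroup, which is one of finitely many subgroups of maximal rank in $G_0$. This step is a version of the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}, in the multihomogeneous form of \cite{KLS}.

Our new ingredient is the use of the \textit{edges} of the polytope. Each edge gives a rational curve on a torus. A lattice computation, in the spirit of the theory of $R$-equivalence on tori \cite{CS}, shows that its two ends agree. So all vertices give the same subgroup, which must then be stable under $S$. But $S$ is chosen so that no such subgroup exists.

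\section{Preliminaries}

In this section we translate subgroups of a twist into equivariant rational maps, and record some facts about their targets. We then introduce the finite data on which the proof depends.

We write $\g$ for the Lie algebra of $G_0$, and $C(B)$ for the centraliser in $G_0$ of a subgroup $B$. A \textit{reductive subalgebra} is the Lie algebra of a connected reductive subgroup. The Killing form of $\g$ is non-degenerate on any such subalgebra.

\subsection{Subgroups of a twist}\label{twists}

Let $G$ be the twist of $G_0$ by $(S,V)$. Put $E=k(V)$ and $K=E^S$. Then $G_E=(G_0)_E$, and the Lie algebra of $G$ is $(\g\otimes_kE)^S$, where $S$ acts diagonally.

Let $H$ be a connected subgroup of $G$, of dimension $d$. The Lie algebra of $H_E$ is an $S$-stable subspace of $\g\otimes_kE$. In other words, it is an $S$-equivariant rational map
$$\varphi_H:V\dashrightarrow\Gr_d(\g)\subseteq\PP\big(\textstyle\bigwedge^d\g\big).$$
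If $H$ is parabolic or reductive then, over an algebraic closure $\overline E$, it is conjugate to a subgroup defined over $k$. For parabolic $H$ this is clear. For reductive $H$, the group $H_{\overline E}$ is isomorphic to the base change of a reductive $k$-group $H_0$, and every homomorphism $(H_0)_{\overline E}\to(G_0)_{\overline E}$ is conjugate to one defined over $k$ \cite{Ma}. So in both cases $\varphi_H$ takes values in a single $G_0$-orbit.

\subsection{Conjugacy classes of reductive subalgebras}

We use Luna's criterion \cite[\S3]{Lu}: if a point $y$ of an affine $G_0$-variety is fixed by a reductive subgroup $R$ (possibly disconnected), then $G_0\cdot y$ is closed if and only if $C(R)\cdot y$ is closed.

\begin{Lemma}\label{orbits}
Let $X\subseteq\PP(\bigwedge^d\g)$ be the conjugacy class of a reductive subalgebra, with closure $\overline X$. Let $B$ be a finite subgroup of $G_0$.

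\textup{(i)} The connected components of $X^B$ are orbits of $C(B)^\circ$.

\textup{(ii)} If $\g^B=0$ then $\overline X^B=X^B$, and this set is finite.
\end{Lemma}

\begin{proof}
(i) The variety $X^B$ is smooth, with tangent space $(T_xX)^B$ at $x$. The surjection $\g\to T_xX$ remains surjective on $B$-invariants. So each orbit of $C(B)^\circ$ is open in $X^B$.

(ii) Here $C(B)$ is finite, so $X^B$ is finite by (i). Let $f\in\bigwedge^d\g$ represent a point of $X$, say the Lie algebra of $H$. Both $H$ and $C(H)$ fix $f$. So $G_0\cdot f$ is closed, by Luna's criterion.

Let $w$ represent a point of $\overline X^B$. Then $w^{\otimes|B|}$ is fixed by $B$, so its orbit is closed, again by Luna's criterion. This orbit is disjoint from $\{0\}$. Hence there is a homogeneous $G_0$-invariant polynomial $r$ on $\bigwedge^d\g$, of positive degree, with $r(w)\neq0$. We scale so that $r(w)=1$.

Let $Y$ be the subvariety $r=1$ of the cone over $\overline X$. It is a finite \'etale cover of an open subset of $\overline X$, so the preimage of $X$ is dense in $Y$. This preimage is a finite union of orbits $G_0\cdot cf$ with $c\in k^\times$, so it is also closed. Thus it equals $Y$, and $[w]\in X$.
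\end{proof}

\subsection{Jordan data}

For a finite abelian subgroup $A$ of $G_0$, we write its character group $\hat A$ additively. There is a grading $\g=\bigoplus_{\chi\in\hat A}\g_\chi$ by weight spaces. For a subgroup $U$ of $\hat A$ we put $\g_U=\bigoplus_{\chi\in U}\g_\chi$.

\begin{Definition}\label{datum}
Let $p\in\{2,3\}$. A \textit{Jordan datum} is a chain $A\subseteq Z\subseteq S$ of finite subgroups of $G_0$, with $A$ and $Z$ normal in $S$, which satisfies the following conditions.

(J.1) $A$ is an elementary abelian $p$-group, it is central in $Z$, and $\g^A=0$.

(J.2) For each $\chi\neq0$, the group $T_\chi:=C(\ker\chi)^\circ$ is a maximal torus of $G_0$.

(J.3) For each $\chi\neq0$, the $Z$-module $\g_\chi$ is non-zero and irreducible.

(J.4) The only subgroups of $A$ normalised by $S$ are $1$ and $A$.
\end{Definition}

The Lie algebra of $T_\chi$ is $\ft_\chi=\g_{\langle\chi\rangle}$. So $\g$ is a direct sum of Cartan subalgebras, indexed by the subgroups of order $p$ in $\hat A$. The next lemma is the analogue, for this decomposition, of the correspondence between subgroups of maximal rank and closed subsystems.

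\begin{Lemma}\label{stable}
Let $(A,Z,S)$ be a Jordan datum. The $Z$-stable reductive subalgebras of $\g$ are the $\g_U$, where $U$ is a subgroup of $\hat A$. Such a subalgebra is abelian if and only if $U$ is cyclic. It is $S$-stable if and only if it equals $0$ or $\g$.
\end{Lemma}

\begin{proof}
We first claim that the centraliser of $\g_\chi$ in $\g$ is $\ft_\chi$, for $\chi\neq0$. For $p=2$ we have $\g_\chi=\ft_\chi$. For $p=3$, the spaces $\g_{\pm\chi}$ are the two eigenspaces of an automorphism of order $3$ of the cocharacter lattice of $T_\chi$. They are Galois conjugate over $\Q$. A root which vanished on one of them would vanish on both, which is impossible. This proves the claim.

Each $\g_U$ is the Lie algebra of the centraliser of a subgroup of $A$, so it is reductive and $Z$-stable. Conversely, let $\h$ be reductive and $Z$-stable. By (J.3) we have $\h=\bigoplus_{\chi\in\Sigma}\g_\chi$ for some $\Sigma\subseteq\hat A\setminus\{0\}$. The Killing form is non-degenerate on $\h$, so $\Sigma=-\Sigma$. If $\chi,\chi'\in\Sigma$ and $\chi'\neq\pm\chi$, then the claim gives
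$$0\neq[\g_\chi,\g_{\chi'}]\subseteq\h\cap\g_{\chi+\chi'}.$$
So $\chi+\chi'\in\Sigma$. As $p\leq3$, it follows that $\Sigma\cup\{0\}$ is a subgroup. The same bracket shows that $\g_U$ is non-abelian when $U$ is not cyclic. The last assertion follows from (J.4).
\end{proof}

\subsection{Rigid Jordan data}\label{rigidsection}

Let $(A,Z,S)$ be a Jordan datum. Let $U$ be a non-cyclic proper subgroup of $\hat A$, and let $\chi\in\hat A\setminus U$. Denote by $\overline T$ the quotient of $T_\chi$ by the stabiliser of $\g_U$ in $T_\chi$. Let $\Lambda=\Lambda(U,\chi)$ be the cocharacter lattice of the torus $\overline T$. The group $Z$ normalises $T_\chi$ and $\g_U$, so it acts on $\overline T$ and on $\Lambda$.

Choose $z\in A$ with $\zeta:=\chi(z)\neq1$. Since $\g^A=0$, the element $z$ fixes no non-zero vector of $\ft_\chi$, and hence none of $\Lambda$. So $\langle z\rangle$ acts freely on $\Lambda\setminus\{0\}$, and $1+z+\dots+z^{p-1}=0$ on $\Lambda$.

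Put $\theta=\sum_{i=0}^{p-1}iz^i$, and define a $Z$-equivariant homomorphism
$$\varepsilon:\Lambda\to\overline T(k),\qquad\varepsilon(\lambda)=(\theta\lambda)(\zeta).$$
On $\Lambda$ we have $(z-1)\theta=p$. So $\theta\lambda\in p\Lambda$ if and only if $\lambda\in(1-z)\Lambda$. That is, the kernel of $\varepsilon$ is $(1-z)\Lambda$. In particular the image of $\varepsilon$ is fixed by $z$.

\begin{Definition}\label{rigid}
For a $Z$-orbit $\mathcal O$ in $\Lambda\setminus\{0\}$, let $N(\mathcal O)\in\Lambda/(1-z)\Lambda$ be the sum of a set of representatives for the $\langle z\rangle$-orbits in $\mathcal O$. The Jordan datum is \textit{rigid} if $N(\mathcal O)=0$ for all $U$, $\chi$ and $\mathcal O$ as above.
\end{Definition}

This does not depend on the choice of $z$, nor on the representatives.

\section{Proofs}

In this section we prove Theorem \ref{main} and its corollaries. We show that any rigid Jordan datum gives an almost abelian group. The construction of rigid Jordan data in types $E_6$ and $D_n$ is carried out in the Appendix.

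\underline{Proof of Theorem \ref{main}.}

Fix a Jordan datum $(A,Z,S)$ and an $S$-module $V$. We begin by attaching a polytope to an equivariant rational map.

\begin{Lemma}\label{polytope}
Let $W$ be a $G_0$-module, let $Y$ be a closed $G_0$-stable subvariety of $\PP(W)$, and let $\varphi:V\dashrightarrow Y$ be an $S$-equivariant rational map. Then there is a non-empty convex polytope $Q$ on which $S/Z$ acts, and a rational map $\varphi_\nu:V\dashrightarrow Y^A$ for each vertex $\nu$ of $Q$, with the following properties.

\textup{(i)} $g\cdot\varphi_\nu(g^{-1}v)=\varphi_{g\nu}(v)$ for all $g\in S$.

\textup{(ii)} Suppose $\nu$ and $\nu'$ are joined by an edge. Then there are $\chi\in\hat A$ and a rational map $\psi:\PP^1\times V\dashrightarrow Y$ such that $\psi(0,v)=\varphi_\nu(v)$ and $\psi(\infty,v)=\varphi_{\nu'}(v)$ for general $v$, and
\begin{equation}\label{equiv}
a\cdot\psi(u,v)=\psi(\chi(a)u,v)\quad(a\in A),\qquad g\cdot\psi(u,v)=\psi(u,gv)\quad(g\in Z).
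\end{equation}
\end{Lemma}

\begin{proof}
Represent $\varphi$ by a polynomial map $F:V\to W$ whose coordinates have no common factor. It is unique up to $k^\times$. So there are scalars $c(g)\in k^\times$ with $gF(g^{-1}v)=c(g)F(v)$ for $g\in S$.

Let $V=\bigoplus_\chi V_\chi$ be the weight decomposition under $A$. The torus $\mathbb D=(k^\times)^{\hat A}$ acts on $V$, with its $\chi$-th coordinate scaling $V_\chi$. Write $F=\sum_\nu F_\nu$, where $\nu\in\Z^{\hat A}$ and $F_\nu(tv)=t^\nu F_\nu(v)$ for $t\in\mathbb D$. The group $S/Z$ permutes $\hat A$, and so acts on $\Z^{\hat A}$. Comparing degrees gives
\begin{equation}\label{semi}
gF_\nu(g^{-1}v)=c(g)F_{g\nu}(v)\qquad(g\in S).
\end{equation}
Put $\bar\nu=\sum_\chi\nu_\chi\chi\in\hat A$. An element $a\in A$ acts on $V$ as $(\chi(a))_\chi\in\mathbb D$, so \eqref{semi} gives
\begin{equation}\label{eigen}
aF_\nu(v)=c(a)\,\bar\nu(a)\,F_\nu(v)\qquad(a\in A).
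\end{equation}

Let $Q$ be the convex hull of those $\nu$ with $F_\nu\neq0$. It is $S$-stable by \eqref{semi}. For a face $Q'$ of $Q$, put $F_{Q'}=\sum_{\nu\in Q'}F_\nu$. Choose a cocharacter $\eta$ of $\mathbb D$ which attains its minimum $e$ on $Q$ exactly along $Q'$. Then
$$F_{Q'}(v)=\lim_{t\to0}t^{-e}F(\eta(t)v).$$
So $F_{Q'}$ takes values in the cone over $Y$. For a vertex $\nu$ we set $\varphi_\nu=[F_\nu]$. This lands in $Y^A$ by \eqref{eigen}, and (i) follows from \eqref{semi}.

For (ii), write $\nu'=\nu+l\delta$ with $l\geq1$ and $\delta\in\Z^{\hat A}$ primitive. Set $\chi=\bar\delta$ and
$$\psi(u,v)=\Big[\sum_{j=0}^lu^jF_{\nu+j\delta}(v)\Big].$$
If $Q'$ is the edge and $t\in\mathbb D$ satisfies $t^\delta=u$, then this sum is $t^{-\nu}F_{Q'}(tv)$. So $\psi$ lands in $Y$. Its values at $u=0$ and $u=\infty$ are as claimed, and \eqref{equiv} follows from \eqref{eigen} and \eqref{semi}.
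\end{proof}

The heart of the argument is the following.

\begin{Theorem}\label{key}
Suppose $(A,Z,S)$ is rigid. Let $X$ be the conjugacy class of a reductive subalgebra $\h$ of $\g$. If there is an $S$-equivariant rational map $V\dashrightarrow X$, then $\h$ is $0$, $\g$ or a Cartan subalgebra.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{polytope} with $Y=\overline X$.

We first look at the vertices. By Lemma \ref{orbits}(ii) each $\varphi_\nu$ is constant, with value some $x_\nu\in X^A$. By Lemma \ref{polytope}(i) we have $gx_\nu=x_{g\nu}$ for $g\in S$. In particular $x_\nu$ is fixed by $Z$. So, by Lemma \ref{stable}, $x_\nu=\g_U$ for some subgroup $U$ of $\hat A$, whose order is determined by the dimension of $\h$. If $U$ is cyclic or $U=\hat A$ then we are done. Assume henceforth that $U$ is non-cyclic and proper.

We next look at the edges. We claim that $x_\nu=x_{\nu'}$ whenever $\nu$ and $\nu'$ are adjacent. Let $\chi$ and $\psi$ be as in Lemma \ref{polytope}(ii), and write $x_\nu=\g_U$. Put $E=k(V)$, and regard $\psi$ as a morphism $\PP^1_E\to\overline X_E$. It sends $0$ to $x_\nu$ and $\infty$ to $x_{\nu'}$. Since $X$ is open in $\overline X$, it is a rational map into $X$ which is defined at $0$ and $\infty$. By \eqref{equiv} its image is fixed by $\ker\chi$. So, by Lemma \ref{orbits}(i), it lands in the orbit of $x_\nu$ under $C(\ker\chi)^\circ$.

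If $\chi\in U$ then $\g^{\ker\chi}\subseteq\g_U$. So this orbit is a point, and the claim holds.

Suppose $\chi\notin U$, and use the notation of \S\ref{rigidsection}. The map $t\mapsto tx_\nu$ identifies the orbit with $\overline T$, equivariantly for $Z$. So $\psi$ is an element of $\overline T(E(u))=\Lambda\otimes E(u)^\times$ which is regular at $0$ and $\infty$, with $\psi(0)=1$. We must show that $\psi(\infty)=1$. Over $\overline E$ there is a unique factorisation
$$\psi=\prod_{c\in\overline E^\times}\lambda_c(1-u/c),$$
where $\lambda_c\in\Lambda$ and almost all $\lambda_c$ are zero. Regularity at $\infty$ means that $\sum_c\lambda_c=0$. Hence
\begin{equation}\label{infinity}
\psi(\infty)^{-1}=\prod_c\lambda_c(c).
\end{equation}

The two relations in \eqref{equiv} give two symmetries of this factorisation. The first relation, applied to $a=z$, gives $\lambda_{\zeta c}=z\lambda_c$. So the set $\{c,\zeta c,\dots,\zeta^{p-1}c\}$ contributes to \eqref{infinity} the factor
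$$\prod_{i=0}^{p-1}(z^i\lambda_c)(\zeta^ic)=\Big(\sum_iz^i\lambda_c\Big)(c)\cdot(\theta\lambda_c)(\zeta)=\varepsilon(\lambda_c).$$
For $\mu\in\Lambda\setminus\{0\}$, let $n(\mu)$ be the number of $c$ with $\lambda_c=\mu$. As $\langle z\rangle$ acts freely on $\Lambda\setminus\{0\}$, we obtain
$$\psi(\infty)^{-1}=\varepsilon\Big(\sum_\mu n(\mu)\,\mu\Big),$$
where $\mu$ runs over representatives for the $\langle z\rangle$-orbits in $\Lambda\setminus\{0\}$.

For the second symmetry let $g\in Z$. Extend the automorphism $f(v)\mapsto f(gv)$ of $E$ to an automorphism $\tau$ of $\overline E$. The second relation in \eqref{equiv} says that $\tau\psi=g\cdot\psi$. So $\lambda_{\tau^{-1}c}=g\lambda_c$ for all $c$, and hence $n(g\mu)=n(\mu)$. Thus $n$ is constant on $Z$-orbits. Modulo $(1-z)\Lambda$, the last sum is therefore an integral combination of the elements $N(\mathcal O)$. These vanish by rigidity. So $\psi(\infty)=1$, which proves the claim.

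The graph formed by the vertices and edges of a polytope is connected. So all the $x_\nu$ are equal, and their common value is fixed by $S$. It is an $S$-stable subalgebra $\g_U$ with $0\neq U\neq\hat A$. This contradicts Lemma \ref{stable}.
\end{proof}

We now complete the proof of Theorem \ref{main}. In Appendices A and B we construct a rigid Jordan datum $(A,Z,S)$ in $G_0$. In both cases $Z$ is a $p$-group and $S=Z\rtimes C$, where $C$ is cyclic of order prime to $p$. So $S$ is solvable. Let $G$ be the twist of $G_0$ by $(S,V)$.

Suppose $G$ has a proper parabolic subgroup $H$. Apply Lemma \ref{polytope} to $\varphi_H$, with $Y$ the corresponding flag variety. We find that $Y^A$ is non-empty, so $A$ lies in a proper parabolic subgroup of $G_0$. Being finite, $A$ lies in a Levi factor of it. So $A$ centralises a non-trivial torus, contrary to $\g^A=0$.

Hence $G$ is anisotropic. As the characteristic is zero, $G$ has no non-trivial unipotent subgroup, and so every connected subgroup $H$ of $G$ is reductive. By \S\ref{twists}, Theorem \ref{key} applies to $\varphi_H$. So $H$ is trivial, a maximal torus, or $G$. \hfill$\square$

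\underline{Proof of Corollary \ref{generic}.}

The $G^+$-module $V$ is faithful for $S$. Over the extension $k(V)^S$ of $k(V)^{G^+}$ the generic torsor reduces to $S$, and the generic form becomes the twist of $G_0$ by $(S,V)$. A group which becomes almost abelian over an extension is itself almost abelian. This proves the first assertion. The Galois group acts on the Dynkin diagram of the generic form through all of $G^+/G_0$. So the second assertion follows on taking $G^+/G_0$ of order $1$ or $2$. \hfill$\square$

\underline{Proof of Corollary \ref{types}.}

Existence follows from Theorem \ref{main} and, for $E_8$, from \cite{Ti,GG}. For each remaining type we exhibit a non-trivial proper semisimple subgroup. These are well-known constructions, based on the descriptions in \cite[\S\S25--26]{KMRT}. We may work up to isogeny.
\begin{itemize}
\item In type $B_n$ with $n\geq2$, take the special orthogonal group of a non-degenerate $3$-dimensional subspace.
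\item In type $C_n$ with $n\geq3$, take the centraliser of a general symmetric element of the underlying algebra with involution. It has type $A_1^n$.
\item In type $D_n$ with $n$ not a power of $2$, the underlying algebra has degree $2n$, and its index is a power of $2$. So the group is that of a hermitian form of rank at least $3$ over a division algebra. Diagonalise the form and omit one basis vector.
\item In type $G_2$ (resp.\ $F_4$), take the pointwise stabiliser of a quaternion (resp.\ cubic \'etale) subalgebra of the underlying octonion (resp.\ Albert) algebra. It has type $A_1$ (resp.\ $D_4$). \hfill$\square$
\end{itemize}

\underline{Proof of Corollary \ref{algebras}.}

(a) Let $G$ be almost abelian, and let $\mathfrak a$ be a non-abelian subalgebra of its Lie algebra. The algebraic hull of $\mathfrak a$ is non-abelian, so it is the whole Lie algebra. A subalgebra has the same derived algebra as its hull \cite[7.9]{Bo}. So $\mathfrak a$ is the whole Lie algebra.

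(b) Take $G_0=\PSO_{2^m}$. Twisting the matrix algebra with the transpose by $(S,V)$ gives an algebra with orthogonal involution $(D,\sigma)$, whose special orthogonal group is isogenous to $G$. The discriminant is trivial since $G$ is of inner type.

If $D$ were not a division algebra, then diagonalising a hermitian form would give a symmetric idempotent other than $0$ and $1$. Its centraliser would contain a special orthogonal group of degree at least $4$, which is impossible.

Let $L$ be a $\sigma$-stable subfield of degree $d>1$ over the centre. The connected centraliser of $L$ in $\SO(D,\sigma)$ is a proper subgroup, so it is commutative. It is a form of $(\SO_{2^m/d})^d$ if $\sigma$ is trivial on $L$, and of $(\GL_{2^m/d})^{d/2}$ otherwise. So $2^m/d\leq2$. \hfill$\square$

\underline{Proof of Corollary \ref{coprime}.}

Write $S=Z\rtimes C$ and $E=k(V)$. The field $E^Z$ has degree $|C|$ over $E^S$. Over it, $G$ is the twist of $G_0$ by $(Z,V)$, so it contains a form of each $\g_U$. For $U$ of index $p$ in $\hat A$, this has the stated type (see Table \ref{table}).

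The field $E^C$ has degree $|Z|$ over $E^S$. The cyclic group $C$ lies in a maximal torus of $G_0$, which is split. So $G$ splits over $E^C$, by Hilbert's Theorem 90. The two degrees are coprime, and there is no such subgroup over $E^S$ by Theorem \ref{main}. \hfill$\square$

\section*{Appendix}

It remains to construct the rigid Jordan data. In each case we verify (J.1)--(J.4), compute the lattices $\Lambda(U,\chi)$, and show that the sums $N(\mathcal O)$ vanish. The results are collected in Table \ref{table}.

\subsection*{Appendix A. $\Phi=E_6$}

Here $p=3$. We use the following result of Alekseevskii \cite{Al}; see also \cite{CLSS}. The adjoint group $G_0$ of type $E_6$ has a subgroup $A\cong(\Z/3)^3$ such that:
\begin{itemize}
\item its centraliser $Z$ has order $3^6$, and $[Z,Z]=A$;
\item $N_{G_0}(A)/Z\cong\SL_3(3)$, acting naturally on $A$.
\end{itemize}
Let $C$ be a subgroup of order $13$ in $N_{G_0}(A)$, and put $S=Z\rtimes C$.

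Condition (J.1) holds since $Z$ is finite. Condition (J.4) holds since $13$ does not divide the order of $\GL_2(3)$. The group $\SL_3(3)$ permutes the $26$ non-zero characters of $A$ transitively, so $\dim\g_\chi=78/26=3$ for $\chi\neq0$. The $3$-group $Z$ has no $1$-dimensional submodule in $\g_\chi$, because $[Z,Z]=A$ acts on it through $\chi$. This gives (J.3).

The Lie algebra $\g^{\ker\chi}=\g_\chi\oplus\g_{-\chi}$ is reductive of dimension $6$, and an element of $A\setminus\ker\chi$ acts on it without non-zero fixed vectors. A semisimple automorphism of a non-zero semisimple Lie algebra always has a non-zero fixed vector \cite{BM}. So $\g^{\ker\chi}$ is abelian, which gives (J.2).

We now check rigidity, in three steps.

\textit{Step 1: the subalgebras.} A non-cyclic proper subgroup $U$ of $\hat A$ is the annihilator of some $b\in A\setminus\{1\}$. So $\g_U$ is the Lie algebra of $H=C(b)^\circ$, which has rank $6$ and dimension $24$. The centre of $\g_U$ is a $Z$-stable reductive subalgebra and is not a Cartan subalgebra, so it is zero by Lemma \ref{stable}. Hence $H$ is semisimple, and by \cite{BD} it has type $A_2^3$. The root lattice of $A_2^3$ has index $3$ in that of $E_6$. So the centre of $H$ has order $3$, and it equals $\langle b\rangle$.

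\textit{Step 2: the lattice.} Let $\chi\notin U$. We may take $z=b$. Write $T=T_\chi$. If $t\in T$ stabilises $\g_U$ then it normalises $\langle z\rangle$. Now $tzt^{-1}\in Tz$, whereas $z^{-1}\notin Tz$ because $z^2$ acts non-trivially on $T$. So $t$ commutes with $z$. Thus the stabiliser of $\g_U$ in $T$ is the fixed point group $T^z$.

The isogeny $1-z:T\to T$ has kernel $T^z$, and commutes with $Z$. So it identifies $\overline T$ with $T$, equivariantly for $Z$. By \S\ref{rigidsection}, the map $\varepsilon$ then embeds the $\F_3Z$-module $M=\Lambda/(1-z)\Lambda$ in $T^z$.

The group $T^z$ centralises both $\ker\chi$ and $z$, so it is contained in $Z$. For $g\in Z$ and $t\in T^z$, the commutator $[g,t]$ therefore lies in $A$, which is central in $Z$. Hence
\begin{equation}\label{unipotent}
1+g+g^2=(g-1)^2=0\quad\text{on }M,\qquad\text{for all }g\in Z.
\end{equation}

\textit{Step 3: the sums.} Let $\mathcal O=Z\lambda$ with $\lambda\neq0$. Then $\mathcal O/\langle z\rangle$ is a transitive $Z$-set with an equivariant map to $M$, and $N(\mathcal O)$ is the sum of the values of this map.

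This set has more than one element. Otherwise $\lambda$ and $z\lambda$ would span a $2$-dimensional $Z$-submodule of $\Lambda\otimes k\cong\g_\chi\oplus\g_{-\chi}$, contrary to (J.3). So a point stabiliser lies in a normal subgroup $Z_1$ of index $3$ in $Z$. For $g\in Z\setminus Z_1$, our set is the disjoint union of $\mathcal O_1$, $g\mathcal O_1$ and $g^2\mathcal O_1$, where $\mathcal O_1$ is a $Z_1$-orbit. So $N(\mathcal O)\in(1+g+g^2)M$, which is zero by \eqref{unipotent}. Hence the datum is rigid.

\subsection*{Appendix B. $\Phi=D_n$, where $2n=2^m$ and $m\geq3$}

Here $p=2$. Let $\Omega=\F_{2^m}$, regarded as an $\F_2$-vector space. Give $k^\Omega$ the orthonormal basis $(e_x)_{x\in\Omega}$, and let $G_0=\PSO(k^\Omega)$. Let $R$ be the group of diagonal matrices with entries $\pm1$ and determinant $1$. We define subgroups of $G_0$ as follows.
\begin{itemize}
\item $A$ consists of the images of the matrices $e_x\mapsto(-1)^{\ell(x)}e_x$, where $\ell$ is a linear form on $\Omega$. Thus $\hat A=\Omega$.
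\item $Z$ is the image of $R\rtimes\Omega$, where $\Omega$ permutes the basis by translation.
\item $C=\F_{2^m}^\times$, permuting the basis by multiplication, and $S=Z\rtimes C$.
\end{itemize}
All of these permutations are even. A translation conjugates each matrix defining $A$ to plus or minus itself, so $A$ is central in $Z$.

For $\chi\neq0$, the space $\g_\chi$ is the sum of the $n$ lines $\so(ke_x\oplus ke_{x+\chi})$. It is a Cartan subalgebra, and $\g^A=0$. This gives (J.1) and (J.2). As $|\Omega|>4$, the group $R$ acts on these $n$ lines through distinct characters, and $\Omega$ permutes them transitively. This gives (J.3). Finally $C$ is transitive on $A\setminus\{1\}$, which gives (J.4).

We check rigidity in the same three steps.

\textit{Step 1: the subalgebras.} Let $U$ be a proper subspace of $\Omega$ with $|U|\geq4$. Then
$$\g_U=\bigoplus_{c\in\Omega/U}\so(k^c).$$
The blocks $k^c$ are irreducible and pairwise non-isomorphic $\g_U$-modules. So an orthogonal transformation stabilises $\g_U$ if and only if it permutes the blocks.

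\textit{Step 2: the lattice.} Let $\chi\notin U$. Choose a hyperplane $\Omega_0$ of $\Omega$ which contains $U$ but not $\chi$. It has $n$ elements. The preimage $\widetilde T$ of $T_\chi$ in $\SO(k^\Omega)$ is the product of the rotation groups of the planes $ke_x\oplus ke_{x+\chi}$, for $x\in\Omega_0$. Write its elements as $(t_x)_{x\in\Omega_0}$, where $t_x$ is the eigenvalue on $e_x+\sqrt{-1}\,e_{x+\chi}$.

Let $c\subseteq\Omega_0$ be a coset of $U$. An element of $\widetilde T$ preserves $k^c$ if and only if $t_x^2=1$ for all $x\in c$. It maps $k^c$ to $k^{c+\chi}$ if and only if $t_x^2=-1$ for all $x\in c$. So squaring identifies $\overline T$ with the quotient of $\widetilde T$ by the group of sign vectors which are constant on each such coset. Let $(f_x)_{x\in\Omega_0}$ be the standard basis of $\Z^{\Omega_0}$. We obtain
$$\Lambda=\Z^{\Omega_0}+\sum_{c\in\Omega_0/U}\Z\cdot\tfrac12\sum_{x\in c}f_x.$$

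A diagonal matrix $(r_x)\in R$ multiplies $f_x$ by $r_xr_{x+\chi}$. So $R$ acts on $\Lambda$ as the full group of even sign changes. The translations in $\Omega_0$ permute the $f_x$ transitively. Translation by $\chi$ acts as $-1$, and so does $z$. In particular $(1-z)\Lambda=2\Lambda$.

\textit{Step 3: the sums.} Let $\mathcal O=Z\lambda$, and let $s\geq1$ be the number of non-zero coordinates of $\lambda$. Note that $\lambda\in\frac12\Z^{\Omega_0}$, and that $s\geq|U|\geq4$ unless $\lambda\in\Z^{\Omega_0}$.

If $s=1$ then $\mathcal O=\{\pm af_x\mid x\in\Omega_0\}$ for some integer $a$. So $N(\mathcal O)$ is the class of $a\sum_xf_x$, which lies in $2\Lambda$.

Suppose $s\geq2$. Each $R$-orbit in $\mathcal O$ is stable under $-1$, so it suffices to treat one of them, say $R\lambda$. Fix $x$ with $\lambda_x\neq0$. As representatives for $R\lambda/\{\pm1\}$ take the elements whose $x$-coordinate is $\lambda_x$. There are $2^a$ of them, where $a=s-1$ if $s<n$ and $a=n-2$ if $s=n$.

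For each $y\neq x$, some even sign change negates the $y$-coordinate and fixes the $x$-coordinate. It permutes our representatives, so the $y$-coordinate of their sum is zero. The sum is therefore $2^a\lambda_xf_x$. We always have $a\geq1$, and we have $a\geq2$ when $s\geq4$. So the sum lies in $2\Z^{\Omega_0}\subseteq2\Lambda$. Hence $N(\mathcal O)=0$, and the datum is rigid.

\begin{table}[h]
\centering
\caption{Rigid Jordan data $A\subseteq Z\subseteq S=Z\rtimes C$}\label{table}
\vspace{2mm}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\Phi$ & $A$ & $|Z|$ & $|C|$ & non-abelian proper $\g_U$ & $\Lambda(U,\chi)$\\
\hline\hline
$E_6$ & $(\Z/3)^3$ & $3^6$ & $13$ & $A_2^3$ & $E_6^*$\\
\hline
$D_n$, $2n=2^m\geq8$ & $(\Z/2)^m$ & $2^{2n+m-2}$ & $2n-1$ & $(D_l)^{n/l}$, $2l=|U|$ & $(D_{2l}^*)^{n/2l}$\\
\hline
\end{tabular}
\end{table}

In the last column, a star denotes the coweight lattice.

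\end{document}
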